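\documentclass[11pt,titlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lm}{\lambda}
\newcommand{\mkl}{M_{k,\ell}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Hooks and the Nagata--Higman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In characteristic zero, an algebra satisfying $x^n=0$ is nilpotent of index at most $n^2$, and this order of growth is attained. In the presence of a second identity we prove explicit bounds which are linear in $n$ and independent of the number of generators. The index is at most $2d^2n$ for any identity of degree $d$, and at most $6dn$ for the Capelli identity in $d$ alternating variables. We also determine, up to an absolute constant, the best coefficient of $n$ for algebras with cocharacter in a hook $H(k,\ell)$, $k\ge\ell$. For the identities of the super matrix algebra $\mkl$ we find the exact asymptotic coefficient. These results bound the degrees of the generating invariants of $n$-dimensional representations of p.i.\ algebras.
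\end{abstract}

\section*{Introduction}
Throughout, $F$ is a field of characteristic zero, and algebras are associative but need not have a unit. The nilpotency index of $A$ is the least $m$ with $A^m=0$. By the work of Razmyslov~\cite{R74}, Procesi~\cite{P} and Formanek (see~\cite{F}), the following three problems have the same answer $N(n)$.
\begin{description}
\item[Problem 1] Find the largest nilpotency index of an algebra satisfying $x^n=0$. It is finite by the Dubnov--Ivanov--Nagata--Higman theorem.
\item[Problem 2] Find the least $m$ such that the conjugation invariants of any number of $n\times n$ matrices are generated by traces of words of length at most~$m$.
\item[Problem 3] Let $I_\lm$ be the minimal two-sided ideal of $FS_m$ belonging to $\lm\vdash m$. Find the largest $m$ such that a non-zero linear combination of $m$-cycles lies in $\bigoplus I_\lm$, summed over the $\lm$ which fit in the $n\times n$ square.
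\end{description}
Razmyslov proved $N(n)\le n^2$, and Goel~\cite{G} recently lowered this to $n^2-2$ for $n\ge3$. Kuzmin~\cite{K} proved $N(n)\ge n(n+1)/2$ and conjectured equality. For commutative algebras, on the other hand, the answer to Problem~1 is $n$. Our subject is what lies between these two cases.

The size of a variety of algebras can be measured by hooks. Let $H(k,\ell)$ be the set of partitions $\lm$ with $\lm_{k+1}\le\ell$. The $m$-th cocharacter of $A$ is the $S_m$-character of the multilinear polynomials of degree $m$ modulo the identities of $A$. We say that $\lm$ occurs for $A$ if $\chi^\lm$ is a constituent of one of the cocharacters. Amitsur and Regev~\cite{AR} showed that the partitions which occur for a p.i.\ algebra all lie in one hook. Hooks also describe the trace identities of the super matrix algebras $\mkl$, by \cite{R85} and~\cite{B88}. In~\cite{B10}, the starting point of this paper, Berele used this description to carry computations with matrix invariants over to $\mkl$. We ask what hooks can say about degree bounds.
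\begin{description}
\item[Problem 1a] Bound the nilpotency index of an algebra which satisfies $x^n=0$ and has its cocharacters in a given hook, or satisfies a given identity.
\item[Problem 2a] Bound the degrees of the generating invariants of the scheme of $n$-dimensional representations of a p.i.\ algebra.
\end{description}
Our main theorem concerns Problem~1a.

\begin{thm}\label{th:hook}
Let $a=\max(k,\ell)+1$ and $b=\min(k,\ell)+1$. If $A$ satisfies $x^n=0$ and every partition which occurs for $A$ lies in $H(k,\ell)$, then
$$A^m=0\qquad\text{for all } m\ge 30\,a\sqrt b\;n.$$
For each hook with $k\ge\ell$ and $k\ge1$ the statement becomes false if $30$ is replaced by $1/4$.
\end{thm}

For strips we get a better constant, and the right order of magnitude for every value of $n$. The Capelli identity $c_d$ says that every multilinear polynomial which is alternating in $d$ of its variables vanishes. By~\cite{Reg} it holds precisely when no partition with $d$ or more parts occurs.

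\begin{thm}\label{th:cap}
Let $\mu\vdash d$. If $A$ satisfies $x^n=0$ and no partition containing $\mu$ occurs for $A$, then $A^{6dn}=0$. For $2\le d\le n$, the largest nilpotency index of an algebra satisfying $x^n=0$ and $c_d$ lies between $dn/4$ and $6dn$.
\end{thm}

The next theorem needs nothing about the second identity except its degree.

\begin{thm}\label{th:pi}
If $A$ satisfies $x^n=0$ and a non-zero polynomial identity of degree $d$, then $A^{2d^2n}=0$.
\end{thm}

For super matrices we can find the coefficient of $n$ exactly.

\begin{thm}\label{th:mkl}
Let $n\ge k+\ell\ge1$. The largest nilpotency index of an algebra which satisfies $x^n=0$ and all identities of $\mkl$ lies between
$$(k+\ell)n-\binom{k+\ell}2\qquad\text{and}\qquad (k+\ell)n-k\ell.$$
\end{thm}

Each of these upper bounds is also a bound in Problem~2a; see Corollary~\ref{cor:inv}.

The closest earlier results we know come from Shirshov's height theorem. If $A$ has $g$ generators and an identity of degree $d$, then Belov and Kharitonov~\cite{BK} bound its height over the words of length less than $d$ by $2^{87}g\,d^{12\log_3d+48}$. Multiplying by $dn$ bounds the nilpotency index, in any characteristic. So linear growth in $n$ was known for finitely generated algebras. In characteristic zero our theorems remove the dependence on $g$, and replace the superpolynomial coefficient by a quadratic one, or by one of optimal order.

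The method is different from Shirshov's. A non-zero product of length $m$ gives a function on the $m!$ orderings of its factors. We cut $r$ subwords out of each ordering and let $S_r$ permute them. The key fact, Lemma~\ref{lem:exch}, is that $x^n=0$ bounds the norm of the operator which exchanges one subword with another, and the bound does not depend on $m$. For large $m$ the different ways of inserting a new subword are therefore almost orthogonal, and this forces large Young diagrams into the cocharacter.

We do not settle Kuzmin's conjecture. We also do not know whether $d^2$ can be replaced by a multiple of $d$ in Theorem~\ref{th:pi}, where our examples only give index of order $dn$.

\section{Nil Functions}
\begin{nota}
For a finite set $Y$, let $W(Y)$ be the set of words which use each letter of $Y$ exactly once, and let $S(Y)$ be the symmetric group. We write $|w|$ for the length of $w$. The symbol $(w)$ denotes the cycle which sends each letter of $w$ to the next and the last to the first. If $w\in W(Y)$ we call $(w)$ a full cycle. Permutations are composed from right to left. Complex functions on a finite set have the inner product $\langle f,f'\rangle=\sum f\,\overline{f'}$, and a function $f$ on $S(Y)$ is identified with $\sum f(\sigma)\sigma\in\CC S(Y)$. The integer $n$ is fixed.
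\end{nota}

\begin{defn}
A function $\phi:W(Y)\to\CC$ is \emph{nil} if
$$\sum_{\pi\in S_n}\phi(v\,u_{\pi(1)}\cdots u_{\pi(n)}\,v')=0$$
whenever $vu_1\cdots u_nv'\in W(Y)$ and the $u_i$ are non-empty.
\end{defn}
By summing over cosets of $S_n$, the same equation then holds for any larger number of factors $u_i$.

\begin{rem}\label{rem:phi}
Suppose that $A$ satisfies $x^n=0$ and that $A^m\ne0$. Choose $a_1,\ldots,a_m\in A$ and a linear form $\theta$ with $\theta(a_1\cdots a_m)\ne0$. Put $X=\{x_1,\ldots,x_m\}$ and
$$\phi(w)=\theta\bigl(w(a_1,\ldots,a_m)\bigr),\qquad w\in W(X).$$
Extended linearly, $\phi$ vanishes on the multilinear identities of $A$. Its values, together with the coefficients of any one chosen identity, generate a subfield of $F$ which embeds in $\CC$. So we obtain a non-zero complex nil function. It vanishes on the multilinear identities of $A$ with rational coefficients, and on the multilinear consequences of the chosen identity. We call it a \emph{witness} of degree $m$.
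\end{rem}

We begin by quoting a theorem. The content of the cell in row $i$ and column $j$ of a diagram is $j-i$. For $p\in Y$ let $J_p=\sum_{e\ne p}(p\,e)\in\CC S(Y)$. This element is self-adjoint in every unitary representation.

\begin{thm}[Jucys~\cite{J}, Murphy~\cite{M}]\label{th:jm}
Restrict the irreducible module of shape $\lm$ to the stabilizer of $p$. On the summand whose shape is $\lm$ with a corner cell removed, $J_p$ acts as the content of that cell.
\end{thm}

The next lemma is the argument behind Razmyslov's bound. See also \cite{F} and~\cite{G}; the latter combines it with the elements $J_p$ in degree $n^2-1$.

\begin{lem}\label{lem:box}
Let $f\in\CC S(Y)$ be supported on full cycles. Assume that
$$\sum_{\pi\in S_j}f\bigl((u_0u_{\pi(1)}\cdots u_{\pi(j)})\bigr)=0$$
whenever $u_0u_1\cdots u_j\in W(Y)$ and the $u_i$ are non-empty. Then $f$ lies in the sum of the $I_\lm$ for which $\lm$ fits in the $j\times j$ square.
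\end{lem}
\begin{proof}
We may assume $|Y|>j$. Let $U\subseteq Y$ have $j+1$ elements and let $s_U=\sum_{\tau\in S(U)}\tau$. If a coset $\sigma S(U)$ contains a full cycle, cut that cycle after each letter of $U$. This gives $j+1$ non-empty words, and the full cycles in the coset are exactly their cyclic arrangements. Hence $f$ sums to zero on every coset, which means $fs_U=0$.

The elements $s_U\sigma$, for all $U$ and $\sigma$, span a two-sided ideal. By the branching rule it is $\bigoplus_{\lm_1>j}I_\lm$. So $f$ has no component with $\lm_1>j$. The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ carries $I_\lm$ to $I_{\lm'}$ and carries $f$ to $\pm f$. So $f$ has no component with more than $j$ rows either.
\end{proof}

\begin{cor}[Razmyslov]\label{cor:raz}
Let $\phi$ be a nil function on $W(X)$, let $x_0$ be a new letter, and let $f=\sum_w\phi(w)\,(x_0w)$. Then every component of $f$ fits in the $n\times n$ square. In particular, $\phi\ne0$ implies $|X|<n^2$.
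\end{cor}
\begin{proof}
The sum in Lemma~\ref{lem:box} runs over all cyclic arrangements, so we may take $u_0$ to be the word containing $x_0$. For $j=n$ the sum then vanishes by the definition of a nil function.
\end{proof}

Let $W_2(Y)$ be the set of pairs $(s,w)$ of possibly empty words with $sw\in W(Y)$. For a function $h$ on $W_2(Y)$ define
$$(Rh)(s,w)=\sum_{w=tv}h(t,sv),\qquad (Th)(s,w)=\sum_{w=utv}h(t,usv).$$
The sums are over all factorizations, with empty factors allowed. Thus $R$ exchanges $s$ with an initial segment of $w$, and $T$ exchanges $s$ with an arbitrary segment.

\begin{lem}[The Exchange Lemma]\label{lem:exch}
Assume that $h(s,w)$ is nil in each argument when the other is fixed. Then
$$\|Rh\|\le(2n-1)\|h\|.$$
If in addition $h(s,w)=0$ whenever $|s|>L$, then
$$\|Th\|\le\Bigl((2n-1)^2+\binom{L+1}2\Bigr)\|h\|.$$
\end{lem}
\begin{proof}
Adjoin two letters $p,q$ to $Y$. Every full cycle on the enlarged set is uniquely of the form $(p\,s\,q\,w)$. Let $f$ take the value $h(s,w)$ on this cycle and vanish off the full cycles, so that $\|f\|=\|h\|$.

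We claim that $f$ satisfies the hypothesis of Lemma~\ref{lem:box} with $j=2n$. Consider the sum over all cyclic arrangements of $2n+1$ non-empty words. If one of them contains both $p$ and $q$, then the other $2n$ are permuted consecutively inside $s$, or inside $w$, and the sum is zero. Otherwise $2n-1$ of the words contain neither $p$ nor $q$. Group the terms according to which of these lie in $s$ and which lie in $w$. In each group we sum independently over all orders of the words in $s$ and all orders of the words in $w$. One of the two sets has at least $n$ members, so each group sums to zero. This proves the claim.

It follows that $f$ lies in the ideal $\bigoplus I_\lm$, with $\lm$ in the $2n\times2n$ square. By Theorem~\ref{th:jm}, left multiplication by $J_q$ and right multiplication by $J_p$ have norm at most $2n-1$ on this ideal. Therefore
\begin{equation}\label{eq:norm}
\|J_qf\,(p\,q)\|\le(2n-1)\|h\|,\qquad \|J_qfJ_p\|\le(2n-1)^2\|h\|.
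\end{equation}

The coefficient of $\sigma=(p\,s\,q\,w)$ in $J_qfJ_p$ is
$$\sum_{e\ne p}\ \sum_{e'\ne q}f\bigl((q\,e')\,\sigma\,(p\,e)\bigr).$$
Multiplying $\sigma$ on the right by $(p\,e)$ exchanges the successors of $p$ and $e$, and yields two cycles. Multiplying next on the left by $(q\,e')$ exchanges the predecessors of $q$ and $e'$. The result is a full cycle exactly when $e'$ lies on the cycle which does not contain $q$. There are two cases.

First let $e$ be the last letter of $qu$, where $w=uw'$. Then
$$\sigma(p\,e)=(p\,w')(q\,u\,s).$$
The possible $e'$ are the first letters of $vp$, one for each factorization $w'=tv$, and the resulting full cycle is $(p\,t\,q\,u\,s\,v)$. These terms add up to $(Th)(s,w)$. Those with $e=q$, that is, with $u$ empty, add up to $(Rh)(s,w)$. So $(Rh)(s,w)$ is the coefficient of $\sigma$ in $J_qf\,(p\,q)$, and the first inequality follows from~\eqref{eq:norm}.

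Next let $e$ be the last letter of $s'$, where $s=s's_3$ and $s'$ is non-empty. Then $\sigma(p\,e)=(p\,s_3\,q\,w)(s')$. The possible $e'$ are the first letters of $s_2$, one for each factorization $s'=s_1s_2$ with $s_2$ non-empty. The resulting full cycle is $(p\,s_3s_2s_1\,q\,w)$. These terms add up to
$$(T'h)(s,w)=\sum_{s=s_1s_2s_3,\ |s_2|\ge1}h(s_3s_2s_1,w).$$
On the pairs with $|s|=l$, the operator $T'$ is a sum of $\binom{l+1}2$ permutations of positions, each of which is unitary. Hence $\|T'h\|\le\binom{L+1}2\|h\|$. By \eqref{eq:norm} we have $\|Th+T'h\|\le(2n-1)^2\|h\|$, and the second inequality follows.
\end{proof}

\section{Cutting Out Subwords}
\begin{nota}
When passing from $S_r$ to $S_{r+1}$ we write $\tau_i$ for the transposition $(i\ \,r{+}1)$, $1\le i\le r$. Note that
\begin{equation}\label{eq:tau}
\tau_j\tau_i=\tau_i\,(i\,j)\qquad\text{for } i\ne j.
\end{equation}
\end{nota}

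\begin{defn}
A \emph{tower} of height $d$ with constants $(D,B)$ consists of unitary $S_r$-modules $\HH_r$ for $0\le r\le d$, and $S_r$-linear maps $\partial:\HH_r\to\HH_{r+1}$ for $r<d$, such that
$$\|\partial h\|^2\ge D\|h\|^2,\qquad |\langle\tau_i\partial h,\partial h'\rangle|\le B\|h\|\,\|h'\|$$
for all $h,h'\in\HH_r$ and $1\le i\le r$.
\end{defn}

\begin{lem}\label{lem:free}
In a tower of height $d$ with $D>(d-1)B$, we have $g\,\partial^d\phi\ne0$ for all non-zero $g\in\CC S_d$ and all non-zero $\phi\in\HH_0$.
\end{lem}
\begin{proof}
Assume the statement for $S_r$, where $r<d$, and let $0\ne g\in\CC S_{r+1}$. Put $\tau_{r+1}=1$ and write $g=\sum_{i=1}^{r+1}\tau_ig_i$ with $g_i\in\CC S_r$. The vectors $h_i=g_i\partial^r\phi$ are not all zero, and $g\,\partial^{r+1}\phi=\sum\tau_i\partial h_i$. For $i\ne j$ we have
$$|\langle\tau_i\partial h_i,\tau_j\partial h_j\rangle|\le B\|h_i\|\,\|h_j\|.$$
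This is immediate if $i$ or $j$ is $r+1$. Otherwise \eqref{eq:tau} shows that the inner product equals $\langle\tau_i\partial\,(i\,j)h_i,\partial h_j\rangle$. Hence
\[\|g\,\partial^{r+1}\phi\|^2\ge(D-rB)\sum\|h_i\|^2>0.\qedhere\]
\end{proof}

We now build two towers. Fix a set $X$ of $m$ letters and an integer $L\ge1$. In both towers $\HH_r$ consists of functions $h(s_1,\ldots,s_r;w)$ which are nil in each of their $r+1$ arguments. Here the $s_i$ are words in pairwise disjoint sets of letters of $X$, without repetitions, and $1\le|s_i|\le L$. The group acts by
$$(\sigma h)(s_1,\ldots,s_r;w)=h(s_{\sigma(1)},\ldots,s_{\sigma(r)};w),$$
and $\HH_0$ is the space of nil functions on $W(X)$.

In the \emph{prefix tower}, $w$ runs over all orderings of the remaining letters of $X$, and
$$(\partial h)(s_1,\ldots,s_r,t;v)=h(s_1,\ldots,s_r;tv).$$
In the \emph{segment tower}, $w$ runs over all orderings of the remaining letters of $X$ together with $r$ new letters $z_1,\ldots,z_r$, and
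$$(\partial h)(s_1,\ldots,s_r,t;uz_{r+1}v)=h(s_1,\ldots,s_r;utv).$$
In both cases $\partial$ commutes with $S_r$. It maps $\HH_r$ into $\HH_{r+1}$, because permuting $n$ consecutive non-empty factors in either of the last two arguments of $\partial h$ permutes $n$ consecutive non-empty factors in the last argument of $h$.

\begin{lem}\label{lem:towers}
If $m\ge dL$, the prefix tower is a tower of height $d$ with constants $D=L$ and $B=2n-1$. The segment tower is a tower of height $d$ with constants
\begin{equation}\label{eq:const}
D=L\bigl(m-\tfrac32dL\bigr),\qquad B=(2n-1)^2+\binom{L+1}2.
\end{equation}
\end{lem}
\begin{proof}
Let $r<d$. In the prefix tower $|w|\ge L$, so each value of $h$ appears exactly $L$ times among the values of $\partial h$. In the segment tower the value $h(s_1,\ldots,s_r;w)$ appears once for each segment of $w$ which has length between $1$ and $L$ and contains no $z_i$. The word $w$ has at least $m-rL$ letters from $X$, lying in at most $r+1$ runs. So the number of these segments is at least
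$$\sum_{l=1}^L\bigl(m-rL-(r+1)(l-1)\bigr)\ge L\bigl(m-\tfrac32dL\bigr).$$
This gives the constants $D$.

In the segment tower, $\langle\tau_i\partial h,\partial h'\rangle$ equals
$$\sum_{(s_1,\ldots,s_r;w)}\ \sum_{w=utv}h(s_1,\ldots,s_{i-1},t,s_{i+1},\ldots,s_r;us_iv)\ \overline{h'(s_1,\ldots,s_r;w)},$$
where $1\le|t|\le L$ and $t$ contains no $z_j$. Fix the $s_j$ with $j\ne i$. Let $Y$ consist of the other letters of $X$ together with $z_1,\ldots,z_r$. Regard $h$ as a function of $(s_i,w)$, and extend it by zero to $W_2(Y)$. Whether a pair lies in the original domain depends only on the set of letters in its first word, so the extension is still nil in each argument. The inner sum above is then the value of $Th$. Lemma~\ref{lem:exch} and the Cauchy--Schwarz inequality give the constant $B$.

The argument for the prefix tower is the same, with no letters $z_j$, with $u$ empty, and with $R$ in place of $T$.
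\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pi}]
By linearizing, we may assume that the identity is $\sum_{\sigma\in S_d}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}$. Suppose that $A^m\ne0$ for $m=2d^2n$, and let $\phi$ be a witness. Take the prefix tower with $L=2dn$, so that $m=dL$ and $D>(d-1)B$. For $g=\sum\alpha_\sigma\sigma$ we have
$$(g\,\partial^d\phi)(s_1,\ldots,s_d;w)=\sum_\sigma\alpha_\sigma\,\phi(s_{\sigma(1)}\cdots s_{\sigma(d)}w)=0.$$
This contradicts Lemma~\ref{lem:free}.
\end{proof}

The cocharacter enters through the segment tower. Let $e_\mu$ denote the central idempotent of $I_\mu$.

\begin{lem}\label{lem:cochar}
Let $\phi$ be a witness for $A$ and let $\mu\vdash r$. If no partition containing $\mu$ occurs for $A$, then $e_\mu\partial^r\phi=0$ in the segment tower.
\end{lem}
\begin{proof}
Fix $(s_1,\ldots,s_r;w)$, and let $S_r$ act on the multilinear polynomials in the letters of $w$ by permuting $z_1,\ldots,z_r$. By the branching rule, $e_\mu$ annihilates every irreducible module whose shape does not contain $\mu$. So $e_\mu w$ is an identity of $A$ with rational coefficients. It remains one after the substitution $z_i\mapsto s_i$. The value of $\phi$ on the resulting polynomial is $(e_\mu\partial^r\phi)(s_1,\ldots,s_r;w)$, which is therefore zero.
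\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:cap}]
Suppose that $\phi$ is a witness of degree $m=6dn$. In the segment tower of height $d$ with $L=n$ we have $D=\frac92dn^2$ and $B\le\frac92n^2$. Lemma~\ref{lem:free} gives $e_\mu\partial^d\phi\ne0$, contrary to Lemma~\ref{lem:cochar}. The Capelli identity is the case $\mu=(1^d)$.
\end{proof}

\section{Hooks}
Applied to a rectangle, Theorem~\ref{th:cap} gives the bound $6abn$. To save the factor $\sqrt b$ we give up prescribing the diagram. Instead we let it grow inside a rectangle twice as large in each direction, and wait until it has to leave the hook. The weight which keeps it inside is the one used for the raising operator on partitions in a rectangle, as in Proctor~\cite{Pr}.

\begin{lem}\label{lem:grow}
Let $a$ and $b$ be as in Theorem~\ref{th:hook}. In a tower of height $d=3ab$ with $D>6aB$, let $0\ne\phi\in\HH_0$. Then $e_\mu\partial^d\phi\ne0$ for some $\mu\vdash d$ outside $H(k,\ell)$.
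\end{lem}
\begin{proof}
Consider the rectangle with $P=2(k+1)$ rows and $Q=2(\ell+1)$ columns. Let $\BB_r$ be the sum of those isotypic components of $\HH_r$ whose shapes fit in it. For $r<d$ put
$$J=\sum_{i=1}^r\tau_i,\qquad \Phi=(Q-J)(P+J)\in\CC S_{r+1}.$$
We claim that $\Phi\partial$ maps $\BB_r$ injectively into $\BB_{r+1}$.

Let $h\in\BB_r$. Since $\partial$ is $S_r$-linear, $\partial h$ is a sum of vectors which have a shape $\nu$ in the rectangle for $S_r$, and the shape $\nu$ with one cell added for $S_{r+1}$. On such a vector $J$ acts as the content of the added cell. If this cell is outside the rectangle, it is $(1,Q+1)$ or $(P+1,1)$. Its content is then $Q$ or $-P$, and $\Phi$ kills the vector. Thus $\Phi\partial h\in\BB_{r+1}$.

For $i\le r$ let $J_i=\sum_{j\le r,\,j\ne i}(i\,j)\in\CC S_r$. By \eqref{eq:tau} we have $J^2=r+\sum_i\tau_iJ_i$, and so
$$\Phi=PQ-r+\sum_{i=1}^r\tau_i\,(Q-P-J_i).$$
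The eigenvalues of $J_i$ on $\BB_r$ lie between $1-P$ and $Q-1$, and so do those of $Q-P-J_i$. Hence $Q-P-J_i$ has norm at most $2a$ on $\BB_r$. It commutes with $\partial$. Since $PQ=4ab$ and $r<3ab$, we get
$$|\langle\Phi\partial h,\partial h\rangle|\ge\bigl((4ab-r)D-2arB\bigr)\|h\|^2\ge ab\,(D-6aB)\|h\|^2.$$
This proves the claim.

Applying the claim $d$ times, starting from $\phi$, gives a non-zero vector of $\BB_d$ which lies in $\CC S_d\,\partial^d\phi$. So $e_\mu\partial^d\phi\ne0$ for some $\mu\vdash d$ which fits in the rectangle. A partition in the rectangle which belongs to $H(k,\ell)$ has at most
$$PQ-(P-k)(Q-\ell)=4ab-(k+2)(\ell+2)<3ab$$
cells. Therefore $\mu\notin H(k,\ell)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:hook}]
Suppose that $\phi$ is a witness of degree $m\ge30a\sqrt b\,n$. By Corollary~\ref{cor:raz} we have $m<n^2$, so $n/\sqrt b>30$. Take $L=\lfloor2n/\sqrt b\rfloor$, so that
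$$1.9\,n/\sqrt b\le L\le2n/\sqrt b.$$
For the segment tower of height $d=3ab$, equation \eqref{eq:const} gives
$$\frac DL=m-\frac92abL\ge21\,a\sqrt b\,n$$
and
$$\frac{6aB}L\le6a\Bigl(\frac{4n^2}L+\frac{L+1}2\Bigr)\le6a\,(2.2+1.1)\sqrt b\,n<20\,a\sqrt b\,n.$$
By Lemma~\ref{lem:grow}, $e_\mu\partial^d\phi\ne0$ for some $\mu\notin H(k,\ell)$. No partition containing $\mu$ lies in the hook, so this contradicts Lemma~\ref{lem:cochar}.
\end{proof}

\section{Super Matrices and Invariants}
Let $E=E_0\oplus E_1$ be the infinite dimensional Grassmann algebra. The algebra $\mkl$ consists of the block matrices over $E$ with diagonal blocks of sizes $k$ and $\ell$, with entries from $E_0$ in these blocks and from $E_1$ in the other two. Its supertrace $\tr$ is non-degenerate. For a permutation $\sigma$ of the variables, let $\tr_\sigma$ be the product of the traces of its cycles. We need one direction of the description of the trace identities.

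\begin{thm}[Razmyslov~\cite{R85}, Berele~\cite{B88}]\label{th:rb}
If $\sum\alpha_\sigma\sigma$ lies in $\bigoplus_{\lm\notin H(k,\ell)}I_\lm$, then $\sum\alpha_\sigma\tr_\sigma$ vanishes on $\mkl$.
\end{thm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:mkl}]
Suppose that $\phi$ is a witness of degree $m=(k+\ell)n-k\ell$. Let $G$ be the space of complex polynomials $\sum\alpha_ww$, $w\in W(X)$, for which $\sum\alpha_w\,(x_0w)$ lies in $\bigoplus_{\lm\notin H(k,\ell)}I_\lm$. This space has a basis with rational coefficients. If $g$ is a basis element, then $\tr(x_0g)$ vanishes on $\mkl$ by Theorem~\ref{th:rb}. So $g$ is an identity of $\mkl$, and hence of $A$. It follows that $\phi$ vanishes on $G$.

By Corollary~\ref{cor:raz}, the components of $\sum\phi(w)\,(x_0w)$ are partitions of $m+1$ in the $n\times n$ square. A partition in this square which belongs to $H(k,\ell)$ has at most $n^2-(n-k)(n-\ell)=m$ cells. So $\sum\phi(w)w$ lies in $G$, and so does its complex conjugate. Evaluating $\phi$ on the conjugate gives $\sum|\phi(w)|^2=0$, a contradiction.
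\end{proof}

\begin{rem}
The map $u_0+u_1\mapsto\left(\begin{smallmatrix}u_0&u_1\\u_1&u_0\end{smallmatrix}\right)$ embeds $M_k(E)$ in $M_{k,k}$. So for $n\ge2k$ the identities of $M_k(E)$ give nilpotency index at most $2kn-k^2$.
\end{rem}

We turn to Problem~2a. Let $A$ be a finitely generated algebra, not assumed to be nil. Take one generic $n\times n$ matrix for each generator. Let $\mathcal O_n(A)$ be the polynomial ring in their entries, modulo the entries of the defining relations of $A$. This is the coordinate ring of the scheme of $n$-dimensional representations of $A$.

\begin{cor}\label{cor:inv}
The ring $\mathcal O_n(A)^{GL_n}$ is generated by the traces of words of length at most $m$ in the generators, where we may take
\begin{enumerate}
\item $m=2d^2n$, if $A$ satisfies an identity of degree $d$;
\item $m=6dn$, if $A$ satisfies $c_d$;
\item $m=\lceil30a\sqrt b\,n\rceil$, if the cocharacters of $A$ lie in $H(k,\ell)$;
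\item $m=(k+\ell)n-k\ell$, if $A$ satisfies the identities of $\mkl$ and $n\ge k+\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
We follow the argument of~\cite{P}. Since $GL_n$ is linearly reductive, the ring is a quotient of the ring of matrix invariants, so traces of words generate it.

Apply the corresponding theorem to the relatively free algebra defined by $x^n=0$ and the identities of $A$. It shows that, modulo the identities of $A$, the word $x_1\cdots x_m$ is a linear combination of terms
$$v\,\Bigl(\sum_{\pi\in S_n}u_{\pi(1)}\cdots u_{\pi(n)}\Bigr)v'$$
with the $u_i$ non-empty. On $n\times n$ matrices, the multilinear Cayley--Hamilton identity writes the middle sum as a combination of terms each having the trace of a non-empty word as a factor. Multiply by any non-empty word and take the trace. This expresses the trace of every word of length greater than $m$ as a polynomial in traces of shorter words.
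\end{proof}

\section{Examples}
All of our lower bounds come from one family of algebras. It is a variant of Kuzmin's example~\cite{K}; see also~\cite{D}.

\subsection{The algebras $K(j,n)$}
Let $C$ be the quotient of $F[\xi_1,\ldots,\xi_n]$ by the ideal generated by the symmetric polynomials without constant term. It has Artin's basis, consisting of the monomials $\xi_1^{i_1}\cdots\xi_n^{i_n}$ with $0\le i_r\le n-r$. In particular $C$ is zero in degrees greater than $\binom n2$.

For $1\le j\le n$, let $K(j,n)$ be the algebra of upper triangular $j\times j$ matrices over $C$ whose diagonal is $(p(\xi_1),\ldots,p(\xi_j))$ for some polynomial $p$ over $F$ without constant term. It is spanned by the strictly upper triangular matrices and the positive powers of $y=\operatorname{diag}(\xi_1,\ldots,\xi_j)$.

\begin{lem}\label{lem:K}
The algebra $K(j,n)$ satisfies $x^n=0$ and has nilpotency index at least $jn-\binom j2$.
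\end{lem}
\begin{proof}
If $x$ has diagonal entries $p(\xi_i)$, then $\prod_{i\le j}(x-p(\xi_i))=0$ by the Cayley--Hamilton theorem. The elementary symmetric functions of $p(\xi_1),\ldots,p(\xi_n)$ vanish in $C$. Hence $x^n=\prod_{i\le n}(x-p(\xi_i))=0$. On the other hand, with $e_{il}$ the matrix units,
$$y^{n-1}e_{12}\,y^{n-2}e_{23}\cdots e_{j-1,j}\,y^{n-j}=\xi_1^{n-1}\xi_2^{n-2}\cdots\xi_j^{n-j}\,e_{1j}\ne0,$$
and the left side has $jn-\binom j2-1$ factors.
\end{proof}

\subsection{The case of a Capelli identity}
The algebra $K(j,n)$ satisfies $c_{2j}$. To see this, evaluate a polynomial alternating in $2j$ variables on matrices each of which is diagonal or strictly upper triangular. A non-zero value can involve at most $j-1$ of the latter kind. So at least $j+1$ of the alternating variables are diagonal. The diagonal matrices form a free $C$-module of rank $j$, and so the value is zero.

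For $2\le d\le n$ take $j=\lfloor d/2\rfloor$. Then $K(j,n)$ satisfies $c_d$. Since $d/3\le j\le n/2$, its index is at least $\frac34jn\ge dn/4$. This completes the proof of Theorem~\ref{th:cap}.

\subsection{The case of a hook}
Let $k\ge\ell$ and $k\ge1$, so that $a=k+1$ and $b=\ell+1$. Put $n=\lfloor a\sqrt b/2\rfloor\ge1$.

\begin{lem}
Every partition which occurs for $K(n,n)$ lies in $H(k,\ell)$.
\end{lem}
\begin{proof}
A partition outside the hook has $b$ columns of length at least $a$. If one occurs, then some multilinear non-identity is alternating in each of $b$ disjoint sets of $a$ variables. Take a non-zero value of it on powers of $y$ and strictly upper triangular matrices. Let $q_i$ be the number of variables in the $i$-th set which are replaced by powers of $y$. Fewer than $n$ variables are strictly upper triangular, so $\sum q_i\ge ab-n\ge ab/2$. The powers of $y$ within one set must be distinct. So the entries of the value involve only monomials of degree at least
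$$\frac12\sum_{i=1}^bq_i^2\ge\frac{(ab/2)^2}{2b}=\frac{a^2b}8\ge\frac{n^2}2.$$
All such monomials vanish in $C$, a contradiction.
\end{proof}

By Lemma~\ref{lem:K}, the index of $K(n,n)$ is at least $n(n+1)/2>\frac14a\sqrt b\,n$. To account for rounding, note that the proof just given also works with $n$ replaced by $n'=n+1$. Indeed, at most $n'-1=n$ variables are then strictly upper triangular, so that $\sum q_i\ge ab/2$ still holds. The degree is at least
$$\frac12\sum q_i(q_i+1)\ge\frac{a^2b}8+\frac{ab}4\ge\frac{n^2+n}2=\binom{n'}2,$$
and the last inequality is strict unless $b=1$ and $a=2n$. Outside this case $K(n',n')$ has its cocharacters in the hook, and it has a non-zero product of length
$$\binom{n'+1}2-1\ge\frac{n'^2}2>\frac14a\sqrt b\,n'.$$
If $b=1$ and $a=2n$, use $K(n,2n)$ instead. It satisfies $c_a$ and $x^{2n}=0$, and it has a non-zero product of length $2n^2-\binom n2-1\ge n^2=\frac14a\cdot2n$. This completes the proof of Theorem~\ref{th:hook}.

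\subsection{The case of $\mkl$}
Let $j=k+\ell\le n$. The upper triangular $j\times j$ matrices over $F$ embed in $\mkl$: multiply the upper right $k\times\ell$ block by a fixed generator of $E$. Multilinear identities are preserved by tensoring with the commutative algebra $C$. So $K(j,n)$ satisfies all identities of $\mkl$, and Lemma~\ref{lem:K} gives the lower bound in Theorem~\ref{th:mkl}. For $M_{1,1}$ the two bounds agree, and the largest index is exactly $2n-1$.

\begin{thebibliography}{99}
\bibitem{AR} S. A. Amitsur and A. Regev, PI-algebras and their cocharacters, \emph{J. Algebra} \textbf{78} (1982), 248--254.
\bibitem{BK} A. Belov and M. Kharitonov, Subexponential estimations in Shirshov's height theorem, arXiv:1101.4909.
\bibitem{B88} A. Berele, Trace identities and $\mathbb Z/2\mathbb Z$-graded invariants, \emph{Trans. Amer. Math. Soc.} \textbf{309} (1988), 581--589.
\bibitem{B10} A. Berele, Computing super matrix invariants, arXiv:1010.4316.
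\bibitem{D} M. Domokos, Polynomial bound for the nilpotency index of finitely generated nil algebras, \emph{Algebra Number Theory} \textbf{12} (2018), 1233--1242.
\bibitem{F} E. Formanek, The Nagata--Higman theorem, \emph{Acta Appl. Math.} \textbf{21} (1990), 185--192.
\bibitem{G} D. Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$, arXiv:2611.26641.
\bibitem{J} A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric group ring, \emph{Rep. Math. Phys.} \textbf{5} (1974), 107--112.
\bibitem{K} E. N. Kuzmin, On the Nagata--Higman theorem (Russian), in \emph{Mathematical Structures, Computational Mathematics, Mathematical Modelling}, Sofia, 1975, 101--107.
\bibitem{M} G. E. Murphy, A new construction of Young's seminormal representation of the symmetric groups, \emph{J. Algebra} \textbf{69} (1981), 287--297.
\bibitem{P} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.
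\bibitem{Pr} R. A. Proctor, Solution of two difficult combinatorial problems with linear algebra, \emph{Amer. Math. Monthly} \textbf{89} (1982), 721--734.
\bibitem{R74} Yu. P. Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{38} (1974), 723--756.
\bibitem{R85} Yu. P. Razmyslov, Trace identities and central polynomials in the matrix superalgebras $M_{n,k}$, \emph{Mat. Sb.} \textbf{128} (1985), 194--215.
\bibitem{Reg} A. Regev, Algebras satisfying a Capelli identity, \emph{Israel J. Math.} \textbf{33} (1979), 149--154.
\end{thebibliography}
\end{document}
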